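\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\PC}{\mathbb{P}\mathcal{C}}
\newcommand{\PCf}{\mathbb{P}\mathcal{C}_{\mathrm{fill}}}
\newcommand{\PML}{\mathbb{P}\mathcal{ML}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\dsym}{d_{\mathrm{sym}}}
\newcommand{\Dil}{\operatorname{Dil}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bl}{\boldsymbol{\lambda}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

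\title{Maximal horofunctions and rigidity of filling geodesic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jyothis and Mart\'inez-Granado showed that the space of projective filling currents on a closed surface, with the extended Thurston metric, has the space of all projective currents as its horofunction compactification, and that its isometry type determines the genus. We give a short proof of both theorems. Comparing two horofunctions amounts to comparing the intersection numbers of the corresponding currents. The horofunctions that are maximal for this comparison form a dense subset of Thurston's sphere of projective measured laminations, and the dimension of this sphere gives the genus.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed orientable surface of genus $g\geq 2$, and let $\C(S)$ be Bonahon's cone of \emph{geodesic currents}, with its intersection form $i$ \cite{Bon86,Bon88}. A current is \emph{filling} if its intersection number with every nonzero current is positive. Write $\PC(S)$ for the space of nonzero currents up to scale, and $\PCf(S)$ for the subspace of filling ones. In \cite{JMG26}, Jyothis and Mart\'inez-Granado study the \emph{extended Thurston metric} on $\PCf(S)$,
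\begin{equation}\label{eq:d}
d(x,y)=\log\left(\sup_{\bc}\frac{i(\by,\bc)}{i(\bx,\bc)}\cdot\frac{h(\by)}{h(\bx)}\right).
\end{equation}
In this formula $\bc$ runs over the closed curves, $\bx$ and $\by$ represent $x$ and $y$, and $h$ is the entropy. On Teichm\"uller space, $d$ is Thurston's asymmetric metric \cite{Th98}. A symmetric version was studied earlier by Sapir \cite{Sap24}.

We reprove the two main theorems of \cite{JMG26} on this space, using only classical facts about currents and laminations. The extension of $d$ to metric potentials and Anosov representations, also carried out in that paper, is a separate matter and is not treated here.

\subsection{The geometry of projective filling currents}

\subsubsection{The horofunction compactification}
The first theorem describes the compactification of $(\PCf(S),d)$ in the sense of Gromov \cite{Gro81}.

\begin{theorem}[{\cite[Theorem 1.1]{JMG26}}]\label{thm:horo}
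The identity map of $\PCf(S)$ extends to a homeomorphism from $\PC(S)$ onto the horofunction compactification of $(\PCf(S),d)$. It takes the set of non-filling projective currents onto the horofunction boundary.
\end{theorem}

Walsh proved the corresponding statements for Thurston's metric on Teichm\"uller space \cite{Wal14} and for the reverse Funk metric on a finite-dimensional cone \cite[Proposition 2.5]{Wal08}. Our proof follows the plan of \cite[\S4]{JMG26}, which is to construct a continuous injection of the compact space $\PC(S)$. The formula for the horofunctions comes from these papers, as does the idea of evaluating them at interior points close to a given boundary point. The simplification is that one short comparison, Lemma~\ref{lem:order}, replaces the case analysis for injectivity and also provides the invariant needed for rigidity.

\subsubsection{Isometric rigidity}
The second theorem says that the metric remembers the surface.

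\begin{theorem}[{\cite[Theorem 1.2]{JMG26}}]\label{thm:rigid}
Let $S$ and $S'$ be closed orientable surfaces of genera $g,g'\geq2$. If $(\PCf(S),d)$ and $(\PCf(S'),d')$ are isometric, then $g=g'$.
\end{theorem}

The proof in \cite[\S\S5--8]{JMG26} shows that an isometry takes disjoint simple closed curves to disjoint laminations. It relies on Busemann points and the detour cost, on the decomposition theorem for currents of \cite{BIPP21}, and on a systolic inequality in subsurfaces. We need none of these, nor the properness of the metric or the existence of geodesics. Instead we recover the sphere $\PML(S)$ of projective measured laminations directly. Call a boundary horofunction \emph{maximal} if it is not bounded above by any other boundary horofunction plus a constant.

\begin{theorem}\label{thm:max}
Under the identification of Theorem~\ref{thm:horo}, the closure of the set of maximal horofunctions is $\PML(S)$.
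\end{theorem}

Since $\PML(S)$ is a sphere of dimension $6g-7$, rigidity follows.

Several earlier ideas are close to this argument. The comparison of horofunctions up to constants corresponds to the finiteness of the detour cost, used in \cite{Wal14} and \cite[\S6]{JMG26}. Uniquely ergodic laminations, which supply our maximal points, are singled out among boundary points of Teichm\"uller space by a different metric property in work of Karlsson \cite{Kar05} and of Jyothis and Tao \cite{JT26}. The two facts about currents in Lemmas~\ref{lem:lam} and~\ref{lem:ue} are known; see \cite{BIPP17,BIPP21,EM22}. We prove both in full. The first proof combines an observation on ideal quadrilaterals from \cite[\S3.1]{BIPP17} with the choice of a nearest geodesic.

\subsection{Notational convention}
As in \cite{JMG26}, a bold letter $\bx$ denotes a current and the plain letter $x$ its projective class. We omit $S$ from the notation when only one surface is involved.

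\subsection{Outline of the paper and key ideas}
\begin{enumerate}
\item[\S2] We fix definitions and list the classical results that we use.
\item[\S3] We show that the order on horofunctions is the order on currents given by intersection numbers, and we deduce Theorem~\ref{thm:horo}.
\item[\S4] We prove Theorem~\ref{thm:max}. A non-filling current stays non-filling when we add a lamination disjoint from it, so maximal points are laminations. Conversely, uniquely ergodic laminations are maximal, and they are dense in $\PML$.
\item[\S5] We compare dimensions to obtain Theorem~\ref{thm:rigid}.
\end{enumerate}

\section{Background}

\subsection{Notions for metric spaces}\label{sec:metric}
Let $(X,d)$ be a possibly asymmetric metric space with a base point $b$, and put $\dsym(x,y)=d(x,y)+d(y,x)$. Following \cite{Wal14}, let $C(X)$ be the space of real functions on $X$ that are continuous for $\dsym$, with the topology of uniform convergence on $\dsym$-bounded sets. Each $z\in X$ defines an element of $C(X)$ by
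\begin{equation}\label{eq:psi0}
\Psi_z(x)=d(x,z)-d(b,z).
\end{equation}
The \emph{horofunction compactification} $\overline X$ is the closure of $\Psi(X)$ in $C(X)$, and the \emph{horofunction boundary} is $X(\infty)=\overline X\setminus\Psi(X)$. An \emph{isometry} is a bijection that preserves distances.

\begin{definition}\label{def:max}
A function $\xi\in X(\infty)$ is \emph{maximal} if the only $\eta\in X(\infty)$ for which $\xi-\eta$ is bounded above is $\eta=\xi$.
\end{definition}

\subsection{Geodesic currents and the extended Thurston metric}
Fix a hyperbolic structure $S=\Gamma\backslash\Hyp$. A geodesic current is a $\Gamma$-invariant, locally finite Borel measure on the space of unoriented complete geodesics of $\Hyp$. The cone $\C$ has the weak$^*$ topology, and $\PC$ the quotient topology. Two geodesics \emph{cross} if they meet transversally. For a set $A$ of geodesics, let $A^\perp$ be the set of geodesics that cross no member of $A$. It is closed, since crossing is an open condition.

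We use the following facts. The first three are due to Bonahon \cite{Bon86,Bon88}; see also \cite{ES22}. The last is Otal's theorem \cite[Th\'eor\`eme 2]{Ota90}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The form $i\colon\C\times\C\to[0,\infty)$ is symmetric, bilinear and continuous. The number $i(\bx,\by)$ is the mass, for $\bx\times\by$, of the set of crossing pairs modulo $\Gamma$. In particular, $i(\bx,\by)=0$ if and only if $\supp\by\subset(\supp\bx)^\perp$.
\item\label{C2} The space $\PC$ is compact, and the classes of closed curves are dense in it.
\item\label{C3} Currents correspond bijectively to finite measures on $T^1S$ invariant under the geodesic flow and the flip. The support of the measure consists of the vectors tangent to the projections of the geodesics in the support of the current.
\item\label{C4} Two currents with the same intersection number with every closed curve are equal.
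\end{enumerate}

We order currents by their intersection numbers:
\[
\bz\preceq\bw\quad\Longleftrightarrow\quad i(\bz,\bc)\leq i(\bw,\bc)\ \text{ for all }\bc\in\C.
\]
This relation is antisymmetric by \ref{C4}. For $\bx$ filling and $\bz\neq0$, define the \emph{dilation}
\[
\Dil(\bx,\bz)=\max_{c\in\PC}\frac{i(\bz,\bc)}{i(\bx,\bc)}.
\]
By \ref{C1} and \ref{C2}, the maximum exists and equals the supremum over closed curves. It is positive because $i(\bz,\bx)>0$, and it is the least $t$ such that $\bz\preceq t\bx$. Hence, for $\bx$ and $\by$ filling,
\begin{equation}\label{eq:submult}
\Dil(\bx,\bz)\leq\Dil(\bx,\by)\Dil(\by,\bz).
\end{equation}

The entropy $h(\bx)$ of a filling current is the exponential growth rate, as $L\to\infty$, of the number of closed curves $\bc$ with $i(\bx,\bc)<L$. By definition $h(t\bx)=h(\bx)/t$, and $h$ reverses the order $\preceq$. It is finite and positive by comparison with hyperbolic length. Formula \eqref{eq:d} now reads
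\[
d(x,y)=\log\bigl(\Dil(\bx,\by)\,h(\by)/h(\bx)\bigr).
\]
Thus $d\geq0$, and $e^{\dsym(x,y)}=\Dil(\bx,\by)\Dil(\by,\bx)$. We use nothing else about entropy. In particular, we do not need the fact that $d(x,y)=0$ implies $x=y$.

\subsection{Measured laminations}
Measured laminations are exactly the currents $\bl$ with $i(\bl,\bl)=0$ \cite{Bon88}. In particular they are not filling currents. We call a nonzero measured lamination $\bl$ \emph{uniquely ergodic} if its leaves cut $\Hyp$ into finite-sided ideal polygons and every current supported in $\supp\bl$ is a multiple of $\bl$. We use two results of Thurston \cite{FLP79}, translated from foliations to laminations and currents by \cite{Lev83,Bon88}.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The subspace $\PML\subset\PC$ is homeomorphic to the sphere of dimension $6g-7$. In particular it is closed.
\item\label{L2} Uniquely ergodic laminations are dense in $\PML$.
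\end{enumerate}
For \ref{L2}, recall that the stable lamination of a pseudo-Anosov map is uniquely ergodic in this sense, and that every orbit of the mapping class group in $\PML$ is dense \cite{FLP79,CB88}.

\section{The horofunction compactification of \texorpdfstring{$\PCf$ is $\PC$}{PCfill is PC}}

Let $X=\PCf$. Take any base point $b\in X$, represented by $\bb$ with $h(\bb)=1$. For every $z\in\PC$, filling or not, set
\begin{equation}\label{eq:psi}
\Psi_z(x)=\log\frac{\Dil(\bx,\bz)}{h(\bx)\Dil(\bb,\bz)},\qquad x\in X.
\end{equation}
This does not depend on the representatives $\bx$ and $\bz$. When $z$ is filling it agrees with \eqref{eq:psi0}, because the terms $h(\bz)$ cancel. By \eqref{eq:submult} we have $\Psi_z(x)-\Psi_z(y)\leq d(x,y)\leq\dsym(x,y)$, so $\Psi_z\in C(X)$.

\begin{lemma}\label{lem:order}
Let $z,w\in\PC$, with representatives scaled so that $\Dil(\bb,\bz)=\Dil(\bb,\bw)=1$. For every $t>0$,
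\[
\Psi_z\leq\Psi_w+\log t\quad\Longleftrightarrow\quad\bz\preceq t\bw.
\]
\end{lemma}

\begin{proof}
The left side says that $\Dil(\bx,\bz)\leq t\Dil(\bx,\bw)$ for all filling $\bx$, which clearly follows from the right side. Conversely, apply it to the filling current $\bx=\bw+\varepsilon\bb$. Since $\Dil(\bx,\bw)\leq1$, we get $\bz\preceq t(\bw+\varepsilon\bb)$. Now let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:cont}
The map $\Psi\colon\PC\to C(X)$ is continuous.
\end{lemma}

\begin{proof}
Fix $\bz\neq0$, and for $\bw\neq0$ put
\[
\varepsilon=\max_{c\in\PC}\frac{|i(\bw,\bc)-i(\bz,\bc)|}{i(\bb,\bc)}.
\]
Since $i$ is continuous and $\PC$ is compact, $\varepsilon\to0$ as $\bw\to\bz$. For filling $\bx$ we have $|\Dil(\bx,\bw)-\Dil(\bx,\bz)|\leq\varepsilon\Dil(\bx,\bb)$, while $\Dil(\bx,\bz)\geq\Dil(\bb,\bz)/\Dil(\bb,\bx)$ by \eqref{eq:submult}. Therefore
\[
\left|\frac{\Dil(\bx,\bw)}{\Dil(\bx,\bz)}-1\right|\leq\frac{\varepsilon\,e^{\dsym(b,x)}}{\Dil(\bb,\bz)}.
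\]
Using this at $x$ and at $b$ in \eqref{eq:psi}, we see that $\Psi_w\to\Psi_z$ uniformly on bounded sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horo}]
If $\Psi_z=\Psi_w$, then Lemma~\ref{lem:order} with $t=1$ gives $\bz\preceq\bw\preceq\bz$, so $z=w$. Thus $\Psi$ is a continuous injection of the compact space $\PC$ into the Hausdorff space $C(X)$. It is therefore a homeomorphism onto its image, and the image is closed. The subset $X$ is dense in $\PC$, because the filling currents $\bz+\varepsilon\bb$ tend to $\bz$. Hence $\Psi(\PC)=\overline X$, and by injectivity $\Psi(\PC\setminus X)=X(\infty)$.
\end{proof}

\begin{remark}
The usual choices of topology all give the same result. As $\Psi(\PC)$ is compact, we may give $C(X)$ any weaker Hausdorff topology, such as pointwise convergence or uniform convergence on compact sets. Also, $\dsym$ induces the weak$^*$ topology on $X$. Indeed, if $\bw\to\bz$ with $\bz$ filling, then defining $\varepsilon$ with $\bz$ in place of $\bb$ gives $\dsym(z,w)\leq\log\frac{1+\varepsilon}{1-\varepsilon}\to0$. The converse follows from $|\Psi_z-\Psi_w|\leq\dsym(z,w)$ and Theorem~\ref{thm:horo}.
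\end{remark}

\section{Characterizing projective measured laminations}

From now on we identify $\overline X$ with $\PC$. By Lemma~\ref{lem:order}, $\Psi_z-\Psi_w$ is bounded above exactly when $\bz$ is dominated by a multiple of $\bw$. So a non-filling $z\in\PC$ is maximal if and only if
\begin{equation}\label{eq:max}
\text{every non-filling current $\bw$ with $\bz\preceq\bw$ is a multiple of $\bz$.}
\end{equation}
Each inclusion in Theorem~\ref{thm:max} rests on one lemma.

\begin{lemma}\label{lem:lam}
For every nonzero non-filling current $\bz$, there is a nonzero measured lamination $\bl$ with $i(\bz,\bl)=0$.
\end{lemma}

\begin{proof}
Let $A=\supp\bz$ and $B=A^\perp$. The closed set $B$ is nonempty by \ref{C1}, as $\bz$ is not filling. Choose a point $p\in\Hyp$ on a geodesic of $A$. The geodesics meeting a closed ball form a compact set, so there is a geodesic $m\in B$ nearest to $p$.

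We claim that $m\in B^\perp$. Otherwise some $n\in B$ crosses $m$. Let $Q$ be the ideal quadrilateral with diagonals $m$ and $n$. A geodesic of $A$ crosses neither diagonal, so both of its endpoints lie in one of the four closed arcs between consecutive vertices of $Q$. It therefore misses the interior of $Q$. It follows that the four sides of $Q$ belong to $B$, and that $p$ is not in the interior of $Q$. But $m$ lies in the interior, so the shortest segment from $p$ to $m$ meets a side of $Q$ before it reaches $m$. That side is a member of $B$ nearer to $p$ than $m$, a contradiction.

Thus $\Lambda=B\cap B^\perp$ is nonempty, closed and $\Gamma$-invariant. Its tangent vectors project to a nonempty compact subset of $T^1S$ invariant under the geodesic flow and the flip. By the Krylov--Bogolyubov theorem, this subset carries a flow-invariant probability measure. Averaging with the flip and applying \ref{C3}, we obtain a nonzero current $\bl$ supported in $\Lambda$. No geodesic of $\Lambda$ crosses a geodesic of $\Lambda$ or of $A$, so $i(\bl,\bl)=i(\bz,\bl)=0$.
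\end{proof}

\begin{lemma}\label{lem:ue}
If $\bl$ is uniquely ergodic and $\bc$ is a current with $i(\bl,\bc)=0$, then $\bc$ is a multiple of $\bl$.
\end{lemma}

\begin{proof}
A geodesic in $\supp\bc$ crosses no leaf of $\bl$, so it is either a leaf or one of the countably many diagonals of the complementary polygons. It suffices to show that each diagonal has $\bc$-mass zero. A hyperbolic isometry cannot preserve a finite-sided ideal polygon, so a diagonal has trivial stabilizer in $\Gamma$. Being unbounded, it then has infinitely many distinct translates that meet a fixed compact fundamental domain. These translates have equal mass, and their total mass is finite because $\bc$ is locally finite. Hence each has mass zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Suppose that $z$ is maximal, and take $\bl$ as in Lemma~\ref{lem:lam}. The current $\bz+\bl$ dominates $\bz$, and it is non-filling because $i(\bz+\bl,\bl)=0$. By \eqref{eq:max} it is a multiple of $\bz$. Hence so is $\bl$, and $z=\lambda\in\PML$.

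Next let $\bl$ be uniquely ergodic, and let $\bw$ be a non-filling current with $\bl\preceq\bw$. Choose $\bc\neq0$ with $i(\bw,\bc)=0$. Then $i(\bl,\bc)=0$, so $\bc$ is a positive multiple of $\bl$ by Lemma~\ref{lem:ue}. Hence $i(\bw,\bl)=0$, and by the same lemma $\bw$ is a multiple of $\bl$. So $\lambda$ is maximal by \eqref{eq:max}.

The set of maximal points thus lies in the closed set $\PML$ and contains all uniquely ergodic laminations. By \ref{L2}, its closure is $\PML$.
\end{proof}

\section{Isometric rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $f$ be an isometry from $X=\PCf(S)$ to $X'=\PCf(S')$. Theorems~\ref{thm:horo} and~\ref{thm:max} were proved for an arbitrary base point, so we may use $b$ in $X$ and $f(b)$ in $X'$. The map
\[
f^*\colon C(X)\to C(X'),\qquad f^*\xi=\xi\circ f^{-1},
\]
is a homeomorphism that sends $\Psi_z$ to $\Psi_{f(z)}$ for each $z\in X$. It therefore maps $\overline X$ onto $\overline{X'}$ and $X(\infty)$ onto $X'(\infty)$. Since $\sup(f^*\xi-f^*\eta)=\sup(\xi-\eta)$, it maps the set of maximal horofunctions of $X$ onto that of $X'$. Taking closures and applying Theorem~\ref{thm:max}, we find that $f^*$ restricts to a homeomorphism
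\[
\PML(S)\longrightarrow\PML(S').
\]
By \ref{L1}, these are spheres of dimensions $6g-7$ and $6g'-7$. Homeomorphic spheres have the same dimension, so $g=g'$.
\end{proof}

\begin{thebibliography}{BIPP21}

\bibitem[BIPP17]{BIPP17}
M.~Burger, A.~Iozzi, A.~Parreau and M.~B. Pozzetti, \emph{A structure theorem for geodesic currents and length spectrum compactifications}, arXiv:1710.07060, 2017.

\bibitem[BIPP21]{BIPP21}
M.~Burger, A.~Iozzi, A.~Parreau and M.~B. Pozzetti, \emph{Currents, systoles, and compactifications of character varieties}, Proc. Lond. Math. Soc. (3) 123 (2021), 565--596.

\bibitem[Bon86]{Bon86}
F.~Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension $3$}, Ann. of Math. (2) 124 (1986), 71--158.

\bibitem[Bon88]{Bon88}
F.~Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. 92 (1988), 139--162.

\bibitem[CB88]{CB88}
A.~Casson and S.~Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, London Math. Soc. Student Texts 9, Cambridge University Press, 1988.

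\bibitem[EM22]{EM22}
V.~Erlandsson and G.~Mondello, \emph{Ergodic invariant measures on the space of geodesic currents}, Ann. Inst. Fourier 72 (2022); arXiv:1807.02144.

\bibitem[ES22]{ES22}
V.~Erlandsson and J.~Souto, \emph{Mirzakhani's curve counting and geodesic currents}, Progress in Mathematics, Birkh\"auser, 2022.

\bibitem[FLP79]{FLP79}
A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67, 1979.

\bibitem[Gro81]{Gro81}
M.~Gromov, \emph{Hyperbolic manifolds, groups and actions}, in Riemann surfaces and related topics, Ann. of Math. Stud. 97, Princeton University Press, 1981, 183--213.

\bibitem[JMG26]{JMG26}
M.~Jyothis and D.~Mart\'inez-Granado, \emph{Horoboundary and rigidity of filling geodesic currents}, arXiv:2601.02059, 2026.

\bibitem[JT26]{JT26}
M.~Jyothis and J.~Tao, \emph{Stars at infinity in the Thurston boundary}, arXiv:2608.22461, 2026.

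\bibitem[Kar05]{Kar05}
A.~Karlsson, \emph{On the dynamics of isometries}, Geom. Topol. 9 (2005), 2359--2394.

\bibitem[Lev83]{Lev83}
G.~Levitt, \emph{Foliations and laminations on hyperbolic surfaces}, Topology 22 (1983), 119--135.

\bibitem[Ota90]{Ota90}
J.-P. Otal, \emph{Le spectre marqu\'e des longueurs des surfaces \`a courbure n\'egative}, Ann. of Math. (2) 131 (1990), 151--162.

\bibitem[Sap24]{Sap24}
J.~Sapir, \emph{An extension of the Thurston metric to projective filling currents}, Geom. Dedicata 218 (2024), Paper No.~78.

\bibitem[Thu98]{Th98}
W.~P. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039, 1998.

\bibitem[Wal08]{Wal08}
C.~Walsh, \emph{The horofunction boundary of the Hilbert geometry}, Adv. Geom. 8 (2008), 503--529; arXiv:math/0611920.

\bibitem[Wal14]{Wal14}
C.~Walsh, \emph{The horoboundary and isometry group of Thurston's Lipschitz metric}, in Handbook of Teichm\"uller theory, Vol.~IV, Eur. Math. Soc., 2014, 327--353.

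\end{thebibliography}

\end{document}
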